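# Exact death times and inconsistency in multi-state survival analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-state survival data in which health status is recorded at intermittent visits and the time of death is recorded exactly. Exchangeable Markov processes have been proposed as flexible models for such data. We prove that, in general, they cannot learn the transition intensities. For an open dense set of true intensities, every model in a broad regular class gives vanishing posterior probability to a neighbourhood of the truth, however its parameters are chosen. Each single regular process is inconsistent at almost every time-homogeneous Markov chain. For the self-similar harmonic process we find an explicit necessary condition for consistency. The nonparametric maximum likelihood estimator has the same defect: on every acyclic transition graph with a non-fatal transition, it is inconsistent at every truth. Finally, grouping the death times makes the harmonic process consistent at every truth.

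## 1 Introduction

In a cohort study of a chronic disease, the stage of the disease is usually learned only when the patient attends the clinic. The date of death, on the other hand, is known exactly. The record therefore says when a patient died, but not in which state. Someone last seen healthy may have died healthy, or may have fallen ill first.

Two approaches to such data avoid both parametric assumptions and smoothing. One is nonparametric maximum likelihood (Frydman and Szarek, 2009; Gomon and Putter, 2024). The other is due to Dempsey (2018), who characterized the multi-state survival processes that are exchangeable, Markov and consistent under subsampling, and developed posterior computation for exactly this kind of record. To our knowledge, it has not been established for either approach whether a large sample reveals the true transition intensities.

This paper shows that in general it does not. Both approaches must attribute each death to a state, and neither uses the mortality observed at neighbouring times to do so. The resulting error affects a fixed proportion of the sample and does not average out.

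Section 3 proves this for exchangeable Markov models, with arbitrary priors on their parameters. Section 4 treats maximum likelihood. Section 5 shows that the information is present in the data, since the harmonic process becomes consistent when the death times are slightly coarsened. Proofs are in the appendices.

### 1.1 Related work

The representation in Dempsey (2018) is closely related to the cut-and-paste process of Crane (2014). It extends the survival processes of Dempsey and McCullagh (2017), who singled out the harmonic process. In Bayesian terms these are priors under which cumulative intensities have independent increments, as in Hjort (1990). For right-censored survival data, Kim and Lee (2001, 2004) gave conditions under which such priors are consistent and satisfy a Bernstein–von Mises theorem. Beta processes, which include the harmonic process, are among their main examples.

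Gu, Zeng, Heiss and Lin (2024) proved consistency of maximum likelihood on acyclic graphs when every transition is interval censored. Gomon and Putter (2024) allow exactly observed transitions and leave the asymptotics open. Joly, Commenges, Helmer and Letenneur (2002) stressed the bias caused by ignoring illness between the last visit and death, and addressed it by penalized likelihood.

The closest negative results concern other incomplete data problems. Pruitt (1992) gave an inconsistent Dirichlet process estimate under bivariate censoring. Maathuis and Wellner (2008) proved inconsistency of maximum likelihood for interval-censored times with continuous marks. The idea of repairing an estimator by coarsening comes from that paper and from van der Laan (1996).

Among our tools, the Poisson description of the posterior is standard (see James, 2006), and the second-moment argument in Lemma 2 follows an idea used for Gibbs measures by Chatterjee (2007).

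## 2 Multi-state survival data and models

### 2.1 The true process

The living states are $[s]=\{1,\dots,s\}$, and $\flat$ is death. The directed graph of permitted transitions has edge set $E$. We assume that $E$ contains $(i,\flat)$ for every $i\in[s]$, and at least one *non-fatal* edge, joining two living states. Let $S_l$ be the set of living states reachable from $l$, including $l$.

A *truth* is a family $a=(a_e)_{e\in E}$ of positive continuous functions on $[0,1]$. The set $\mathcal T$ of truths carries the uniform topology. Patients are independent Markov chains $Y$ with intensities $a$. Their initial law $\pi$ is a fixed distribution on $[s]$ with all $\pi_i>0$. We write $h_i=a_{i\flat}$ for the death hazards.

For a matrix $A$ of cumulative intensities, let $K_A(u,v)=\prod_{(u,v]}(I+dA)$ be its product integral. The true versions are $A_0$ and $K_0$, and $\pi_i(t)=\Pr(Y(t)=i)$.

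### 2.2 Intermittent observation

Each patient has a finite schedule $0=T_0<T_1<\dots<T_m=V\le1$, with $m\ge1$. Schedules are independent and identically distributed, and independent of the paths. We assume that no visit time has an atom in $(0,1)$, and that $\Pr(V=1)>0$.

The record $X$ consists of the schedule, the state at each visit attended, and the death time $D$ if $D\le V$. For an observed death, let $U$ be the time of the last visit, $L$ the state at that visit, and $I=Y(D-)$ the unobserved state at death.

### 2.3 Exchangeable Markov processes

By Theorem 2 of Dempsey (2018), an exchangeable Markov multi-state survival process is specified by a pair $(\Sigma,c)$. Here $c$ is an intensity matrix, and $\Sigma$ is a measure on stochastic matrices with $\int(1-\min_iP_{ii})\,\Sigma(dP)<\infty$. Both respect $E$.

We use only the construction. Take a Poisson process of points $(t_r,P_r)$ with intensity $dt\,\Sigma(dP)$, and put
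$$A(t)=ct+\sum_{t_r\le t}(P_r-I).$$
Given $A$, the patients are independent Markov chains with transition matrices $K_A$.

### 2.4 Regular models

Following the constraint in Section 6 of Dempsey (2018), we suppose that deaths and non-fatal transitions do not share jumps. That is, $\Sigma$ is the sum of an arbitrary non-fatal part and a fatal part $\Sigma_\flat$. The latter is a measure on vectors $p\in[0,1]^s$ of death probabilities. Put
$$z_j=-\log(1-p_j),\qquad \lambda_i(dp)=c_{i\flat}\,\delta_0(dp)+p_i\,\Sigma_\flat(dp).$$
Throughout, $|\cdot|$ is the $\ell_1$ norm.

**Definition 1 (Regularity).** Such a process is *$\Gamma$-regular* if each function $F_i(u)=\lambda_i\{|z|\le u\}$ satisfies
$$0<F_i(2u)\le\Gamma F_i(u)\qquad(u>0).\tag{1}$$
A *$\Gamma$-regular model* is any mixture of $\Gamma$-regular processes. The mixing law may depend on the sample size and on the data.

**Example 1 (Self-similar harmonic process).** Here $c=0$ and the edges are independent. The jumps on edge $e$ have intensity $\nu_ep^{-1}(1-p)^{\rho_e-1}\,dp\,dt$. Write $\nu_i,\rho_i$ for the parameters of $(i,\flat)$. Then $\lambda_i$ has density $\nu_ie^{-\rho_iz_i}$ on the $i$th axis, so (1) holds with $\Gamma=2$.

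**Example 2 (Composable processes).** In Dempsey's composable models, the fatal jumps from a block of states are $z=\gamma x$, where $\gamma$ is a fixed vector and $x$ is a harmonic jump. The density of $\lambda_i$ is
$$f(x)=\nu\,(1-e^{-\gamma_ix})\,e^{-\rho x}/(1-e^{-x}).$$
Since $f(2x)\le2f(x)$, condition (1) holds with $\Gamma=4$ for all parameter values.

Condition (1) is preserved by adding such measures and by changing $c$. A process that violates it for every $\Gamma$ is inconsistent even when whole paths are observed (Remark 1 in Appendix A).

### 2.5 Posterior consistency

Let $\Pi_n$ be the posterior given $n$ records. We assume that the model gives the observed data positive, finite density, so that $\Pi_n$ exists. Let $\|\cdot\|$ be the uniform norm on $[0,1]$.

The posterior is *consistent* at $a$ if $\Pi_n(\|A-A_0\|\le\epsilon)\to1$ in probability for every $\epsilon>0$. It *excludes* $a$ if
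$$\Pi_n(\|A-A_0\|\le\epsilon)\to0\quad\text{in probability, for some }\epsilon>0.$$

## 3 Inconsistency of exchangeable Markov models

### 3.1 Attribution of deaths

When $r_j$ other patients are at risk in state $j$, for each $j$, a given patient in state $i$ dies alone at rate
$$w_i(r)=\int e^{-r\cdot z}\,\lambda_i(dp).$$
Under the truth, the state at death given the record has probabilities proportional to
$$K_0(U,D)_{Li}\;h_i(D).$$
Under the posterior, with $R(t)$ the vector of numbers at risk, the corresponding conditional probabilities are proportional to
$$K_A(U,D-)_{Li}\;w_i(R(D)).\tag{2}$$
The hazard has been replaced by a quantity determined by the model and the risk set. Even if $A$ is close to $A_0$, the attributions can therefore be wrong, and they in turn determine the posterior of $A$.

### 3.2 General models

**Theorem 1 (Generic inconsistency).** For every $\Gamma$ there is an open dense set $\mathcal O\subset\mathcal T$ such that every $\Gamma$-regular model excludes every truth in $\mathcal O$.

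The set $\mathcal O$ does not depend on the model. Thus no hyperprior or empirical Bayes rule within the class removes the problem. Being open, $\mathcal O$ contains truths with polynomial intensities.

A single process already fails for the simplest truths.

**Theorem 2 (Almost every chain).** Fix a regular process. Let $\mathcal L$ be a finite-dimensional space of continuous functions $[0,1]\to\mathbb R^E$ that contains the constants. The posterior is inconsistent at Lebesgue-almost every truth in $\mathcal L$. In particular, it is inconsistent at almost every time-homogeneous Markov chain.

Some exceptions must be allowed, since the process with $\Sigma=0$ is trivially consistent at $a=c$.

### 3.3 Self-similar harmonic process

**Theorem 3 (Harmonic process).** Consider the self-similar harmonic process with the $\rho_e$ fixed, and with the $\nu_e$ either fixed or given independent gamma priors. The posterior excludes the truth unless, for every non-fatal edge $(j,j')$, the ratio
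$$\frac{\pi_j(t)\,h_j(t)}{\pi_{j'}(t)\,h_{j'}(t)}\tag{3}$$
is constant on $[0,1]$. If the $\nu_e$ are fixed, the constant must equal $\nu_j/\nu_{j'}$.

The ratio (3) compares the numbers of deaths from the two states at time $t$. With fixed parameters, then, the process can be consistent only if the prior has guessed this ratio exactly at all times. The condition does not involve the visit schedule.

## 4 Nonparametric maximum likelihood

Fix a finite set of times containing the observed death times, for instance all recorded times. Consider chains that move only at these times, by arbitrary stochastic matrices $P(\tau)$ respecting $E$. A patient's likelihood is the product of $K_A(T_{r-1},T_r)_{Y(T_{r-1}),Y(T_r)}$ over the visits attended. For an observed death it is multiplied by
$$\sum_iK_A(U,D-)_{Li}\,P(D)_{i\flat}.$$
This is the likelihood of Gomon and Putter (2024). Let $\hat A_n(t)=\sum_{\tau\le t}(\hat P(\tau)-I)$ be any local or global maximizer with positive likelihood.

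**Theorem 4 (Maximum likelihood).** Suppose that some living state $j$ has no incoming edge and has a non-fatal outgoing edge. This holds whenever the graph is acyclic. Then, at every truth,
$$\liminf_{n\to\infty}\|\hat A_n-A_0\|>0\quad\text{almost surely.}$$

The proof shows that a maximizer near the truth would attribute to $j$ every death of a patient last seen in $j$. For these patients it would carry the last observation forward.

## 5 Discretization and rounding

Divide each scheduled interval $(T_{r-1},T_r]$ into $\lceil k_n(T_r-T_{r-1})\rceil$ equal parts. The *grouped record* reports only the part in which death occurred.

**Theorem 5 (Grouping restores consistency).** Suppose that $\mathbb Em<\infty$ and that every open subinterval of $[0,1]$ contains a visit with positive probability. If $1\le k_n=o(n/\log n)$, then the posterior of the model in Theorem 3, given the grouped records, is consistent at every truth.

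The harmonic process was chosen by Dempsey and McCullagh (2017) because its predictions from a fixed survival sample are stable under rounding. Theorems 3 and 5 show that, under intermittent observation, its large-sample behaviour depends on whether the death times are rounded.

## 6 A worked example: the illness-death process

Let state 1 be healthy and state 2 ill, with constant intensities $a_{12},h_1,h_2$ and no recovery. The odds of illness $r=\pi_2/\pi_1$ satisfy
$$r'=a_{12}+(a_{12}+h_1-h_2)\,r.$$
By Theorem 3, the harmonic posterior with gamma priors excludes the truth unless $h_2>h_1+a_{12}$ and the baseline odds equal $a_{12}/(h_2-h_1-a_{12})$. By Theorem 4, maximum likelihood is inconsistent without exception.

The deaths at issue can be numerous. Take annual rates $a_{12}=0.1$, $h_1=0.05$ and $h_2=0.3$, and a two-year gap between visits. A healthy patient dies during the gap with probability $0.131$, of which $0.045$ is death after illness. About a third of these deaths therefore occur in a state in which the patient was never seen.

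## 7 Concluding remarks

Independent increments give exchangeable Markov processes their tractability. They also prevent one death from informing the attribution of the next, except through the risk sets and the parameters $(\Sigma,c)$. Grouping restores this exchange of information.

The results have limits. We do not treat processes in which fatal and non-fatal transitions share jumps, and we do not compute the size of the asymptotic bias. The condition in Theorem 3 is shown to be necessary only. Finally, the model fitted in Dempsey's application imposes proportional death hazards with unknown constants. Our theorems do not say that it fails when that restriction is correct.

## References

Chatterjee, S. (2007). Estimation in spin glasses: a first step. *Ann. Statist.* 35.

Crane, H. (2014). The cut-and-paste process. *Ann. Probab.* 42.

Dempsey, W. (2018). Exchangeable Markov multi-state survival processes. arXiv:1810.10598.

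Dempsey, W. and McCullagh, P. (2017). Exchangeable Markov survival processes and weak continuity of predictive distributions. *Electron. J. Stat.* 11.

Frydman, H. and Szarek, M. (2009). Nonparametric estimation in a Markov "illness-death" process from interval censored observations with missing intermediate transition status. *Biometrics* 65.

Gill, R. D. and Johansen, S. (1990). A survey of product-integration with a view toward application in survival analysis. *Ann. Statist.* 18.

Gomon, D. and Putter, H. (2024). Non-parametric estimation of transition intensities in interval censored Markov multi-state models without loops. arXiv:2409.07176.

Gu, Y., Zeng, D., Heiss, G. and Lin, D. Y. (2024). Maximum likelihood estimation for semiparametric regression models with interval-censored multi-state data. *Biometrika* 111.

Hjort, N. L. (1990). Nonparametric Bayes estimators based on beta processes in models for life history data. *Ann. Statist.* 18.

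James, L. F. (2006). Poisson calculus for spatial neutral to the right processes. *Ann. Statist.* 34.

Joly, P., Commenges, D., Helmer, C. and Letenneur, L. (2002). A penalized likelihood approach for an illness-death model with interval-censored data. *Biostatistics* 3.

Kim, Y. and Lee, J. (2001). On posterior consistency of survival models. *Ann. Statist.* 29.

Kim, Y. and Lee, J. (2004). A Bernstein–von Mises theorem in the nonparametric right-censoring model. *Ann. Statist.* 32.

Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

Maathuis, M. H. and Wellner, J. A. (2008). Inconsistency of the MLE for the joint distribution of interval censored survival times and continuous marks. *Scand. J. Stat.* 35.

Pruitt, R. C. (1992). An inconsistent Bayes estimate in bivariate survival curve analysis. *Statist. Probab. Lett.* 15.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4.

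van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. *Ann. Statist.* 24.

## Appendix A. The balance equation

Let $\mathcal T_\Lambda$ be the open set of truths with $1/\Lambda<a_e<\Lambda$ for all $e$, and fix $a\in\mathcal T_\Lambda$. Positive constants $C$ and $\kappa$ may change from line to line. They depend only on $\Gamma$, $\Lambda$, the graph, $\pi$ and the law of the schedule. Put
$$y_*=\tfrac12\Pr(V=1)\,e^{-s\Lambda}\min_i\pi_i .$$

We use two facts repeatedly. First, $K_0(u,v)_{li}\ge\kappa(v-u)^s$ for $i\in S_l$. Second, if $\|A-A_0\|\le1$ then
$$\sup_{u<v}|K_A(u,v)-K_0(u,v)|\le C\|A-A_0\|.\tag{4}$$
This follows from Duhamel's equation and integration by parts (Gill and Johansen, 1990).

### A.1 The posterior

Split $A$ into its non-fatal part $B$ and its cumulative death hazards $H=(H_i)$. Let $\mathcal D$ be the set of patients whose death is observed. Their death times are almost surely distinct.

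The probability of a collection of paths contains the factor $\prod_{k\in\mathcal D}H_{I_k}(dD_k)$, and each death is supplied either by the drift or by a Poisson point. The multivariate Mecke equation (Last and Penrose, 2017, Theorem 4.4) replaces a sum over distinct Poisson points by integration against their intensity, with those points added to the process. Hence distinct death times have a Lebesgue density, and the joint posterior is proportional to
$$\Pi(d\Sigma,dc,dB,dH^\circ)\prod_{k\in\mathcal D}\lambda_{I_k}(dp_k)\prod_{k=1}^nP_A(d\omega_k),\qquad H=H^\circ+\sum_{k\in\mathcal D}p_k1_{[D_k,1]}.\tag{5}$$
Here $\Pi$ is the prior. The path $\omega_k$ ranges over living paths on $[0,D_k)$, or on $[0,V_k]$ for a survivor, that agree with the record. The measure $P_A$ is the sub-probability law of such paths.

Let $R_i(t)$ count the patients in state $i$ at time $t$ with $\min(D_k,V_k)>t$. A fatal jump $p$ at time $t$ contributes the factor $e^{-R(t)\cdot z}$ to the last product in (5). We can therefore read off three conditional laws.

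**(P1)** Given $A$ and the $I_k$, the paths are independent. Between successive recorded times, each is a bridge of the chain $K_A$.

**(P2)** Given $(\Sigma,c)$, $B$ and the paths, $H^\circ$ has drift $(c_{i\flat})$ and Poisson jumps with intensity $e^{-R(t)\cdot z}\Sigma_\flat(dp)\,dt$. The $p_k$ are independent of it and of each other, with laws $e^{-R(D_k)\cdot z}\lambda_{I_k}(dp)/w_{I_k}(R(D_k))$.

**(P3)** Let $\mathcal F_k$ be generated by all variables in (5) except $(\omega_k,I_k,p_k)$. Then $\hat q_k(i)=\Pr(I_k=i\mid\mathcal F_k)$ is proportional to (2).

**Remark 1.** Suppose that whole paths are observed, and that a fixed process violates (1) at state $i$ for every $\Gamma$. Since $F_i$ is bounded, for each $M$ there is a sequence of $n$ along which $F_i(M/n)/F_i(4M/n)\to0$, with $0/0$ read as $0$. By (P2), a death from $i$ has $n|z_k|\le M$ with probability at most $e^{4M}$ times this ratio. So $|H(1)|$ is asymptotically at least $M$ times the proportion of such deaths. As $M$ is arbitrary, the posterior is inconsistent.

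### A.2 Scaling limits

**Lemma 1.** Let $y$ range over a compact subset of $(0,\infty)^s$. Under the law $e^{-ny\cdot z}\lambda_i/w_i(ny)$, the second moment of $n|z|$ is bounded by a constant depending only on $\Gamma$ and that set. The same holds for the first two derivatives of $y\mapsto\log w_i(ny)$.

Moreover, any sequence of $\Gamma$-regular processes indexed by $n\to\infty$ has a subsequence along which
$$\frac{w_i(ny)}{w_i(n\mathbf 1)}\to\phi_i(y)=\int e^{-y\cdot x}\sigma_i(dx),\qquad\frac{w_i(n\mathbf 1)}{\sum_{j\in S_l}w_j(n\mathbf 1)}\to\theta^l_i\quad(i\in S_l).$$
Here $\sigma_i$ is a nonzero measure on $[0,\infty)^s$. The first convergence is locally uniform on $(0,\infty)^s$, together with derivatives.

*Proof.* Consider the image of $\lambda_i/F_i(1/n)$ under $p\mapsto nz$. It gives mass one to the unit ball and mass at most $\Gamma^r$ to the ball of radius $2^r$. Points with an infinite coordinate have weight $e^{-ny\cdot z}=0$. Summing over dyadic shells gives the moment bounds. The first two derivatives of a log-Laplace transform are, up to sign, a mean and a covariance. The same growth bound gives vague compactness and uniform integrability, which prove the second assertion. ∎

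We call $(\phi,\theta)$ a *scaling limit*. For a nonnegative vector $\alpha$ with support $S_l$, define
$$q_i(\alpha,y)=\frac{\alpha_i\theta^l_i\phi_i(y)}{\sum_{j\in S_l}\alpha_j\theta^l_j\phi_j(y)},\qquad\mu_{ij}(y)=-\partial_j\log\phi_i(y)\ge0,$$
with $q_i=0$ off $S_l$. Thus $q$ is the limiting attribution rule. Since $0\le n(z_j-p_j)\le(nz_j)^2/n$, the number $\mu_{ij}$ is the limiting mean of $np_j$ at a death attributed to $i$.

For $t\in(0,1]$, let $U_t$ be the last scheduled visit strictly before $t$. Put
$$\langle f(\alpha)\rangle_t=\mathbb E\Big[1\{V\ge t\}\sum_l\pi_l(U_t)\,f\big(K_0(U_t,t)_{l\cdot}\big)\Big],$$
where rows are restricted to living states. The true at-risk proportions are
$$y(t)=\langle\alpha\rangle_t=\Pr(V\ge t)\,\pi(t).$$
Observed deaths at time $t$ are described by $\langle\cdot\rangle_t$ with the extra weight $\alpha\cdot h(t)$.

**Proposition 1 (Balance equation).** Suppose that a $\Gamma$-regular model does not exclude $a$ along a given sequence of sample sizes. Then there are processes in the model with a scaling limit along a subsequence, finite limits $\bar w_j=\lim w_j(n\mathbf 1)$, and a continuous function $\tilde y:[0,1]\to[y_*,1]^s$ such that, for all $t\in(0,1]$,
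$$h_j(t)=\bar w_j\phi_j(\tilde y(t))+\sum_i\tilde d_i(t)\,\mu_{ij}(\tilde y(t)),\tag{6}$$
$$|\tilde y(t)-y(t)|\le\int_t^1\varepsilon(u)\,du.\tag{7}$$
Here
$$\tilde d_i(t)=\big\langle(\alpha\cdot h(t))\,q_i(\alpha,\tilde y(t))\big\rangle_t,\qquad\varepsilon(t)=\sum_i\big\langle\,|(\alpha\cdot h(t))\,q_i(\alpha,\tilde y(t))-\alpha_ih_i(t)|\,\big\rangle_t .$$
The modulus of continuity of $\tilde y$ is bounded uniformly over $\mathcal T_\Lambda$ and over models.

### A.3 Concentration

Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to one on $[y_*,\infty)^s$ and to zero off $[y_*/2,\infty)^s$. Let $\mathcal G$ be the event that $R_i(t)\ge ny_*$ for all $i$ and all $t<1$. The mean of $H$ under (P2) is
$$\bar H_j(t)=\int_0^tw_j(R(u))\,du+\sum_{k\in\mathcal D,\,D_k\le t}\mathbb E_{\rm (P2)}\,p_{kj}.\tag{8}$$

**Lemma 2.** Each of the following tends to zero in posterior probability, uniformly over the data and the model:

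(a) for fixed $t$, the difference between $R(t)/n$ and its mean under (P1);

(b) for a fixed interval $J$, the difference between the proportion of patients making a non-fatal move in $J$ and its mean under (P1);

(c) for fixed $t$, the quantity $1_{\mathcal G}\,|H(t)-\bar H(t)|/(1+|\bar H(t)|)$;

(d) for fixed bounded $f$, the average $n^{-1}\sum_{k\in\mathcal D}\xi_k$, where
$$\xi_k=\chi(R(D_k)/n)\Big\{f(X_k,I_k)-\sum_i\hat q_k(i)f(X_k,i)\Big\}.$$

*Proof.* Parts (a) and (b) follow from conditional independence and Chebyshev's inequality.

For (c), work on $\mathcal G$. By Lemma 1, the conditional variance of $H_j^\circ(t)$ is
$$\int_0^t\!\!\int p_je^{-R(u)\cdot z}\lambda_j(dp)\,du\le\frac Cn\int_0^tw_j(R(u))\,du,$$
and each $p_{kj}$ has variance at most $C/n^2$. Chebyshev's inequality applies again.

For (d), note that $R(D_k)$ is $\mathcal F_k$-measurable, so $\mathbb E(\xi_k\mid\mathcal F_k)=0$. For $k'\ne k$, let $\xi_{k'}^{(k)}$ be $\xi_{k'}$ computed with patient $k$ removed from $R$ and with $p_k$ set to zero. This variable is $\mathcal F_k$-measurable.

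Removing a patient changes $\chi$ by $O(1/n)$. By Lemma 1 it also changes each $\log w_i$ by $O(1/n)$, wherever either cutoff is nonzero. The jump $p_k$ multiplies each living entry of $K_A$ by a factor between $1-\max_jp_{kj}$ and $1$. Therefore
$$|\xi_{k'}-\xi_{k'}^{(k)}|\le C(n^{-1}+|p_k|).$$
Since $\mathbb E\,\xi_k\xi_{k'}^{(k)}=0$, property (P2) and Lemma 1 give
$$|\mathbb E\,\xi_k\xi_{k'}|\le C\,\mathbb E\big[\chi(R(D_k)/n)(n^{-1}+|p_k|)\big]\le C/n,$$
where $C$ now also depends on the bound on $f$. So the average has second moment $O(1/n)$. ∎

### A.4 Proof of Proposition 1

Draw the records from the truth and the remaining variables from the posterior. Let $\beta_t(X,i)$ be the vector of true conditional probabilities of being at risk in each state at time $t$, given the record and given $I=i$. For survivors it does not depend on $i$.

We first make a countable list of errors that tend to zero in probability. It contains the quantities in Lemma 2 for rational times and intervals, with $f$ a coordinate of $\beta_t$ or an indicator $1\{D\le t,I=i\}$. It also contains the errors in the law of large numbers for the countably many bounded functions of a record used below. Among these we include the products of each $f(\cdot,i)$ with a countable convergence-determining family of functions of $(L,U,D)$.

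For each $r$, the probability that $\|A-A_0\|\le1/r$ does not tend to zero. We can therefore choose an arbitrarily large $n$, and an outcome at which this inequality holds and the first $r$ errors are at most $1/r$. This gives a deterministic sequence of outcomes along which $A\to A_0$ and every listed error vanishes. We work along this sequence and its subsequences.

Let $\Delta(X)>0$ be the shortest gap between successive recorded times of a patient. By (4), we may replace $K_A$ by $K_0$ in bridge and attribution probabilities, uniformly over records with $\Delta\ge1/r$. The limiting proportion of other records tends to zero as $r\to\infty$.

*Step 1: the risk sets converge.* A bridge from $(u,l)$ to $(v,l')$ moves during $J$ with probability at most
$$\sum_eA_e(J\cap(u,v])\big/K_A(u,v)_{ll'}.$$
Let $J\subset[0,1)$ be a rational interval of length $\delta$. By Lemma 2(b), the oscillation of $R/n$ on $J$ has upper limit at most
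$$2\,\mathbb E\min(1,C\delta/\Delta^s)+\Pr(\min(D,V)\in J).$$
The death time has density at most $\Lambda$ and is independent of the schedule, and $V$ has no atom below $1$. So this bound tends to zero with $\delta$, uniformly in $J$ and over $\mathcal T_\Lambda$. Along a subsequence, $R/n$ therefore converges uniformly on $[0,1)$ to a function $\tilde y$ with the stated modulus of continuity. Extend it continuously to $t=1$.

By Lemma 2(a), for rational $t<1$,
$$\tilde y(t)=\lim n^{-1}\sum_k\beta_t(X_k,I_k).\tag{9}$$
Keeping only the patients seen alive at time $1$ gives
$$\tilde y_i(t)\ge\Pr(Y(t)=i,\ V=1,\ D>1)\ge2y_*.$$
Hence $\mathcal G$ eventually holds, and all the cutoffs equal one.

*Step 2: the attributions converge.* Pass to a scaling limit by Lemma 1. Then $\hat q_k$ may be replaced, on average over $k$, by $q(K_0(U_k,D_k)_{L_k\cdot},\tilde y(D_k))$. This is a bounded continuous function of $(L_k,U_k,D_k)$ on $\{U<D\}$. Lemma 2(d) now shows that
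$$n^{-1}\sum_{k\in\mathcal D,\,I_k=i}\delta_{D_k}\to\tilde d_i(t)\,dt\quad\text{weakly.}\tag{10}$$
It also shows that the right side of (9) is the mean of $\beta_t(X,I)$ when $I$ is drawn according to $q$. The vector $y(t)$ is the same mean when $I$ is drawn from its true conditional law $\alpha_ih_i/(\alpha\cdot h)$. Only deaths after $t$ contribute to the difference, and $|\beta_t|\le1$. This proves (7) for rational $t$, and by continuity for all $t$.

*Step 3: the hazards balance.* Since $H_j(t)\to\int_0^th_j$, Lemma 2(c) shows that $\bar H_j(t)$ has the same limit for rational $t$. By (8) and Lemma 1, $w_j(n\mathbf 1)$ is then bounded, so we may assume that it converges. Passing to the limit in (8), using (10), gives the integrated form of (6).

Both sides of (6) are continuous on $(0,1]$ by dominated convergence, because the visit times have no atoms in $(0,1)$. So (6) holds everywhere. ∎

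## Appendix B. Proofs of Theorems 1–3

Fix a non-fatal edge $(j,j')$. Put
$$g(\alpha,y)=\sum_kq_k(\alpha,y)\mu_{kj}(y),\qquad M_i(t)=\langle\alpha_i\,g(\alpha,\tilde y(t))\rangle_t,\qquad W(t)=\bar w_j\phi_j(\tilde y(t)).$$
These quantities are nonnegative, and (6) becomes
$$h_j(t)=W(t)+\sum_iM_i(t)\,h_i(t).\tag{11}$$

### B.1 Proof of Theorem 1

Suppose that some $\Gamma$-regular model does not exclude $a\in\mathcal T_\Lambda$. Let $t_0=1/2$.

By Lemma 1, $g$ is bounded by a constant $C_0$ for $y\in[y_*,1]^s$. It is also uniformly Lipschitz in $y$ and in the logarithms of the positive entries of $\alpha$. Almost surely no visit falls at $t_0$. Given such a schedule, these logarithms are continuous in $t$ at $t_0$, uniformly over $\mathcal T_\Lambda$. Also $W\le\Lambda$, and $\log\phi_j$ is uniformly Lipschitz. Dominated convergence shows that $W$ and the $M_i$ have a modulus of continuity at $t_0$ that is uniform over models and over $\mathcal T_\Lambda$.

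Next we bound $M_j(t_0)$ away from one. Choose $\delta$ so that $C_0\Pr(t_0-U_{t_0}<\delta)\le1/4$. Off this event, $\alpha_j>0$ implies $\alpha_{j'}\ge\kappa\delta^s$. Hence
$$M_j(t_0)\le\tfrac14+CM_{j'}(t_0).$$
Equation (11) gives $M_{j'}(t_0)\le\Lambda^2(1-M_j(t_0))$. Together, these imply $1-M_j(t_0)\ge\kappa$.

Subtracting (11) at $t_0$ from (11) at $t$ now yields
$$|h_j(t)-h_j(t_0)|\le\omega(|t-t_0|)+C\sum_{i\ne j}|h_i(t)-h_i(t_0)|\qquad(0<t\le1).\tag{12}$$
Here $\omega(0+)=0$, and neither $\omega$ nor $C$ depends on the model or on $a\in\mathcal T_\Lambda$.

Let $\mathcal O_\Lambda$ consist of the truths in $\mathcal T_\Lambda$ that violate (12) for some $t$. This set is open, and every $\Gamma$-regular model excludes each of its members.

It is also dense in $\mathcal T_\Lambda$. Given a truth and a small $\epsilon>0$, add to $h_j$ a continuous ramp that rises from $0$ at $t_0$ to $\epsilon$ at $t$ and is constant elsewhere. If $t$ is close enough to $t_0$, then (12) fails. The set $\mathcal O=\bigcup_\Lambda\mathcal O_\Lambda$ has the required properties. ∎

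### B.2 Proof of Theorem 2

Choose once and for all a sequence of sample sizes along which the process has a scaling limit. This choice does not depend on the truth. By dominated convergence, $w_j(ny)\to c_{j\flat}$, so $W=c_{j\flat}$.

If the posterior is consistent at $a$, Proposition 1 applies along this sequence. By (7), $\tilde y(1)=y(1)$. So (11) at $t=1$ says that $a$ is a zero of
$$\Phi(a)=h_j(1)-c_{j\flat}-\big\langle(\alpha\cdot h(1))\,g(\alpha,y(1))\big\rangle_1 .$$
We show that $\Phi$ is real-analytic and not identically zero on the open convex set $\mathcal L\cap\mathcal T$. Its zero set is then Lebesgue-null.

*Analyticity.* For $i\in S_l$, let $d$ be the graph distance from $l$ to $i$. By the Peano series, $K_0(u,1)_{li}/(1-u)^d$ is entire in $a$, extends jointly continuously to $u=1$, and is positive when $a$ is positive. The vector $y(1)$ is entire in $a$, and each $\phi_i$ is analytic and positive on $(0,\infty)^s$.

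Each truth therefore has a complex neighbourhood on which all nonzero terms $\alpha_i\theta_i^l\phi_i(y(1))$ have argument in $(-\pi/4,\pi/4)$, simultaneously for all $u<1$. There $|q_i|\le\sqrt2$. The integrand in $\Phi$ is thus bounded and analytic, and so $\Phi$ is analytic.

*Non-vanishing.* Each $\mu_{kj}$ is either identically zero or everywhere positive. So for each $l$, the restriction of $g$ to vectors with support $S_l$ is either identically zero or everywhere positive.

If it is zero for every $l$, then $\Phi(a)=h_j(1)-c_{j\flat}$, which is not identically zero.

Otherwise it is positive for some $l$. The set $S_l$ contains a state $i\ne j$, because it contains $j'$ whenever it contains $j$. Take $h_j$ equal to a constant $\epsilon$ and all other intensities equal to one. As $\epsilon\downarrow0$, the term $\langle\alpha_i\,g\rangle_1$ has a positive limit. Hence $\Phi<0$ for small $\epsilon$. ∎

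### B.3 Proof of Theorem 3

Here $w_i(r)=\nu_i/(r_i+\rho_i)$. Every scaling limit therefore has $\phi_i(y)=1/y_i$ and $\mu_{ij}(y)=1\{i=j\}/y_i$.

For fixed $\nu_i$ we have $\bar w_i=0$. Under a gamma prior, the law of $\nu_i$ given the paths is gamma, with shape $O(n)$ and rate at least
$$\int_0^1\sum_{0\le r<R_i(t)}(r+\rho_i)^{-1}\,dt.$$
On $\mathcal G$ this rate tends to infinity. Hence $1_{\mathcal G}\,\nu_i/n\to0$ in probability. Adding this quantity to the list of errors in Section A.4 again gives $\bar w_i=0$.

Suppose that the truth is not excluded. Equation (6) then reads
$$\tilde d_i(t)=h_i(t)\,\tilde y_i(t).$$

Fix $t$, and let $q_i^0=\alpha_ih_i/(\alpha\cdot h)$ be the true attribution rule. The vector $q$ is a limit of probability vectors proportional to $(q_i^0\vartheta_{n,i})_i$, where $\vartheta_{n,i}=w_i(n\tilde y(t))/h_i(t)$ does not depend on $\alpha$. After passing to a subsequence and relabelling, we may assume that $\vartheta_{n,1}\ge\dots\ge\vartheta_{n,s}$.

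Reweighting by a decreasing sequence increases every initial partial sum. Thus
$$Z_r=\sum_{i\le r}(q_i-q_i^0)\ge0$$
for all $r$ and $\alpha$, and $|q-q^0|\le2\sum_rZ_r$. Consequently
$$\varepsilon(t)\le2\sum_r\sum_{i\le r}\big(\tilde d_i(t)-h_i(t)y_i(t)\big)\le2s\Lambda\,|\tilde y(t)-y(t)|.$$
Combine this with (7) and apply Gronwall's inequality backwards from $t=1$. We obtain $\tilde y=y$ and $\varepsilon=0$.

Patients last seen in $j$ have positive weight in $\langle\cdot\rangle_t$, and for them both $\alpha_j$ and $\alpha_{j'}$ are positive. The equality $q=q^0$ therefore gives
$$\frac{y_j(t)h_j(t)}{y_{j'}(t)h_{j'}(t)}=\frac{\theta^j_j}{\theta^j_{j'}}.$$
The left side is (3). The right side is constant, and equals $\nu_j/\nu_{j'}$ when these parameters are fixed. ∎

## Appendix C. Proof of Theorem 4

Let $\ell$ be the log-likelihood. Under the fitted chain and given the data, let $\hat N_{ii'}(\tau)$ be the expected number of steps from $i$ to $i'$ at time $\tau$, including $i'=i$. Let $\hat R$ be the expected vector of numbers at risk.

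Each patient's likelihood is a sum over paths, and each path uses at most one entry of $P(\tau)$. Hence
$$\hat P(\tau)_{ii'}\,\frac{\partial\ell}{\partial P(\tau)_{ii'}}=\hat N_{ii'}(\tau).$$
Summing over $i'$ identifies the Lagrange multiplier for row $i$ as $\hat R_i(\tau-)$. So the first-order conditions for the permitted entries are
$$\frac{\partial\ell}{\partial P(\tau)_{ii'}}\le\hat R_i(\tau-),\quad\text{with equality if }\hat P(\tau)_{ii'}>0.\tag{13}$$
In particular, $\hat N_{ii'}(\tau)=\hat R_i(\tau-)\hat P(\tau)_{ii'}$. Since the state of a survivor is observed at the final visit, it follows that
$$\hat R(t)=\sum_k\hat K(0,t)_{Y_k(0)\cdot}-\sum_{k\notin\mathcal D,\ V_k\le t}\hat K(V_k,t)_{Y_k(V_k)\cdot},\tag{14}$$
where $\hat K=K_{\hat A_n}$.

Work on the probability-one event where the relevant strong laws hold. Suppose that $\|\hat A_n-A_0\|\to0$ along a subsequence. By (4) we may replace $\hat K$ by $K_0$ in (14). Writing $K_0(V,t)=K_0(0,V)^{-1}K_0(0,t)$ and applying the Glivenko–Cantelli theorem, we get $\hat R(t-)/n\to y(t)$ uniformly on $(0,1]$.

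State $j$ cannot be entered. So for $u\le t$ and every living $i\ne j$,
$$\pi_j(t)=\pi_j(u)K_0(u,t)_{jj},\qquad\pi_i(t)\ge\pi_j(u)K_0(u,t)_{ji}+\pi_i(u)K_0(u,t)_{ii}.$$
The last term is bounded away from zero. Therefore
$$\frac{K_0(u,t)_{ji}}{y_i(t)}\le\frac{K_0(u,t)_{jj}}{y_j(t)}-\kappa.\tag{15}$$

Consider a patient last seen in $j$ at time $u$ who dies at time $t$. Put $\hat\alpha=\hat K(u,t-)_{j\cdot}$ and $\hat p_i=\hat P(t)_{i\flat}$. Nobody else dies at $t$, so
$$\frac{\partial\ell}{\partial P(t)_{i\flat}}=\frac{\hat\alpha_i}{\hat\alpha\cdot\hat p}.$$
By (13), $\hat p_i$ can be positive only if $i$ maximizes $\hat\alpha_i/\hat R_i(t-)$. By (15), for large $n$ the only maximizer is $j$, simultaneously for all such patients. Thus $\hat N_{j\flat}(t)=1$ for each of them, and
$$\int_0^1\frac{\hat R_j(t-)}n\,d\hat A_{j\flat}(t)\ge\frac1n\,\#\{k\in\mathcal D:L_k=j\}.$$
The left side tends to $\int_0^1y_jh_j=\Pr(D\le V,\ I=j)$. The right side tends to $\Pr(D\le V,\ L=j)$.

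But $I=j$ implies $L=j$. Moreover, the event $\{D\le V,\ L=j,\ I\ne j\}$ has positive probability, because $j$ has a non-fatal exit. This is a contradiction. ∎

## Appendix D. Proof of Theorem 5

We follow the scheme of Schwartz (1965), constructing exponentially powerful tests and a subexponential lower bound for the marginal likelihood ratio. Constants may now depend on the prior.

*Step 1: tests.* Put $Q_A(t)=K_A(0,t)$ and $\psi=\mathbb E\sum_{r=1}^m2^{-r}\delta_{T_r}$. Let $J$ be a rational interval or the point $1$. For living states $l$ and $i$, the bounded statistic
$$\sum_r2^{-r}\,1\{T_r\in J,\ Y(0)=l,\ Y(T_r)=i\}$$
is a function of the grouped record. Its mean under $A$ is $\pi_l\int_JQ_A(t)_{li}\,d\psi$.

We claim that if all these means converge to their true values along a sequence of prior paths $A$, then $\|A-A_0\|\to0$. Each jump is on a single edge, so
$$0\le\det K_A(u,v)=\prod(1-p)\le\exp\Big(-\sum_eA_e(u,v]\Big),\tag{16}$$
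where the product is over the jumps in $(u,v]$. As $\psi$ has an atom at $1$, we have $Q_A(1)\to Q_0(1)$. By (16), $A$ and $Q_A$ have uniformly bounded variation.

By Helly's theorem, $Q_A$ converges pointwise along a subsequence. The limit equals $Q_0$ almost everywhere for $\psi$, and hence on a dense set. The monotone functions $\det Q_A$ therefore converge uniformly to $\det Q_0$. By (16), the paths $A$ are then asymptotically equicontinuous. Every uniform limit point has product integral $Q_0$, and so equals $A_0$. This proves the claim.

For each $\epsilon>0$, it follows that $\|A-A_0\|>\epsilon$ forces one of finitely many means to differ from its true value by a fixed amount. Hoeffding's inequality gives tests of $A_0$ against this set whose two error probabilities are exponentially small.

*Step 2: the marginal likelihood.* The grouped likelihood has a factor $K_A(u,v)_{ll'}$ for each pair of successive visits attended. It has a factor $K_A(u,v')_{l\flat}-K_A(u,v)_{l\flat}$ for a death in the part $(v,v']$. With probability tending to one there are at most $Cn$ factors.

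Put $\eta_n=n^{-1/(2s)}$ and $N=\lceil\max(k_n,\sqrt n)\rceil$. Call a factor *exceptional* if it records a change of state, or a death, in a scheduled interval shorter than $\eta_n$. Since $\mathbb Em<\infty$, with probability tending to one there are at most $n\eta_n\log n$ exceptional factors, and none comes from an interval or part shorter than $n^{-2}$. Every other factor is at least $\kappa/N$ under the truth.

Fix a large integer $M$ and divide $[0,1]$ into $MN$ equal cells. Under gamma priors, restrict each $\nu_e$ to $[1,2]$. Given the data, consider the following three prior events.

1. In each cell, each $A_e$ has exactly one jump larger than $2n^{-2}$. Its size is within $(MN)^{-2}$ of the increment of $A_{0,e}$ over that cell.
2. The jumps with size in $[n^{-2},2n^{-2}]$ consist of exactly one jump, on a prescribed edge, in each of a family of disjoint intervals of length $n^{-4}$. We use at most $s$ intervals for each exceptional factor, placed in order so as to provide a route for the recorded change.
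3. The smaller jumps have total size at most $1/n$.

Given the $\nu_e$, these events are independent. Each prescribed jump costs a power of $n$ in probability. The total intensity of jumps larger than $n^{-2}$ is $O(\log n)$, and the smaller jumps have mean total $O(n^{-2})$. So the intersection has prior probability at least
$$\exp\{-C(MN+n\eta_n\log n)\log n\}=e^{-o(n)}.$$

On the intersection, $\|A-A_0\|\le C/(MN)$ for large $n$. By (4), each non-exceptional factor is at least $1-C/M$ times its true value. Each exceptional factor is at least $\kappa n^{-2s}$. With probability tending to one, the marginal likelihood ratio is therefore at least $\exp\{-Cn/M-o(n)\}$.

*Step 3: conclusion.* Integrate the likelihood ratio over $\{\|A-A_0\|>\epsilon\}$ against the prior, and multiply by the indicator that the test of Step 1 accepts. By Fubini's theorem, the result has expectation at most $e^{-bn}$ for some $b>0$ and all large $n$. The test accepts with probability tending to one. Choosing $M$ with $C/M<b/2$ in Step 2 gives $\Pi_n(\|A-A_0\|>\epsilon)\to0$ in probability. ∎
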